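\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\IT}{\mathrm{IT}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sat}{\mathcal S}
\newcommand{\baf}{\equiv_{\infty\omega}}
\newcommand{\Ibaf}{I_{\infty\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\title{A Short Proof of Rast's Classification of Complete Theories of Linear Orders With Unary Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rast proved that complete theories of linear orders with countably many unary predicates fall into five classes, as measured by the Borel complexity of isomorphism and by the number of models up to back-and-forth equivalence. We give a short proof of his full theorem, including $\lambda$-Borel completeness for every $\lambda$, from textbook results. The main step is a single construction which codes all linear orders into any self-additive theory with a nonisolated type. It uses neither Rubin's structure theory nor Rosenstein's description of the $\aleph_0$-categorical orders.
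\end{abstract}

\section{Introduction}

Rubin \cite{Rubin} confirmed Vaught's conjecture for linear orders with unary predicates in a strong form: the number of countable models of a complete theory of this kind is finite or $2^{\aleph_0}$. Four decades later, Rast \cite{Rast} determined how complicated the isomorphism relation on these models can be. This paper gives a simpler proof of Rast's theorem, and keeps his terminology.

\begin{definition}
A \emph{colored linear order} (CLO) is a linear order equipped with at most countably many unary predicates, called \emph{colors}, which may overlap. The complete theory of such a structure is also called a CLO.
\end{definition}

Every CLO is an ordered sum of minimal type-definable convex pieces. Rast showed that if some piece of a saturated model fails to be $\aleph_0$-categorical, then the theory is as complicated as possible. Otherwise it has one countable model, or finitely many, or its countable models are classified by reals, or they are classified by countable sets of reals. The exact statement is Theorem~\ref{Main}.

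The only earlier proof we know is the one in \cite{Rast}. Moconja and Tanovi\'c \cite{MT} later derived Rubin's count of models from their general theory of stationarily ordered types. The hard part of Rast's proof is a dichotomy for self-additive orders. It rests on a condensation introduced by Rubin, and on two structural results about that condensation \cite[Lemmas 5.4 and 6.1]{Rubin}. It treats theories with infinitely many $1$-types first, and the rest by an induction on the number of $1$-types with several cases. The proof also uses the description of $\aleph_0$-categorical CLOs by sums and shuffles \cite{Rosenstein,MwT}, a completeness theorem for trees \cite{LS}, and forcing.

None of these is needed here. The main new point is the proof of Theorem~\ref{Coding}. Let $A$ be a self-additive order omitting a nonisolated type $p$, in any number of variables. Then $A+A$ cannot contain two realizations of $p$ with one entirely below the other. But a pair of points, one from each copy of $A$, has a type which in a saturated model forces two such realizations between the points. So copies of $A+A$ can be recognized against a sufficiently saturated background, and we can lay them out in any order type. Separating realizations of a nonisolated $1$-type by models which omit it is an idea from \cite{Rubin,Rast}. Doubling $A$ and asking for two realizations is what removes the condensation and the induction.

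Section~\ref{Background} collects the tools. There a short application of Ramsey's theorem replaces the theory of shuffles, and linear orders are shown directly to be $\lambda$-Borel complete. Section~\ref{SelfAdditive} contains the construction just described. Section~\ref{General} decomposes an arbitrary CLO into pieces and finishes the proof. The decomposition is Rubin's, and the final count of invariants follows Rast. We close by recovering Rast's dichotomy for finite languages, without appeal to Rubin's finite axiomatizability theorem.

\section{Background}\label{Background}

Besides compactness, the L\"owenheim--Skolem theorem, saturated models and Ehrenfeucht--Fra\"iss\'e games, we use the following facts about a complete theory in a countable language; see \cite{Marker}. All types are over the empty set unless parameters are displayed.

\begin{itemize}
\item (Omitting types.) Countably many partial types, none of which is implied by a single consistent formula, are all omitted in some countable model.
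\item (Ryll-Nardzewski.) The theory is $\aleph_0$-categorical if and only if all its complete types are isolated, if and only if some (every) model realizes only finitely many $k$-types for each $k$. In that case all its models are $\aleph_0$-saturated.
\item (Vaught.) The number of countable models is not $2$.
\end{itemize}

We write $\baf$ for back-and-forth equivalence, that is, agreement on all sentences of $L_{\infty\omega}$. For countable structures this is isomorphism, and any two $\aleph_0$-saturated models of a complete theory are back-and-forth equivalent. Suppose $M^*$ is \emph{uniformly interpreted} in $M$: its universe is a quotient of a subset of $M$, and the subset, the equivalence relation and the basic relations are given by $L_{\infty\omega}$-formulas independent of $M$. Translating sentences shows that $M\baf N$ implies $M^*\baf N^*$.

Subsets of a CLO carry the induced structure and may be empty. Finite structures, including the empty one, count as $\aleph_0$-categorical. An inequality between sets or tuples is meant to hold between all their members.

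\subsection{Sums}

Given CLOs $A_i$ indexed by a linear order $I$, the sum $\sum_{i\in I}A_i$ is their disjoint union, ordered so that $A_i<A_j$ when $i<j$. We write $I\times A$ for $\sum_{i\in I}A$.

Let $(A,\bar a)\equiv_n(B,\bar b)$ mean agreement on the formulas of quantifier rank at most $n$ which mention only the first $n$ colors. For tuples of a given length, $\equiv_n$ has finitely many classes, each defined by one formula. The next lemma is classical \cite{Ehrenfeucht,FV}.

\begin{lemma}\label{Sums}
\begin{enumerate}
\item Let $\approx$ be one of $\equiv_n$, $\equiv$, $\baf$. If $(A_i,\bar a_i)\approx(B_i,\bar b_i)$ for all $i\in I$, and all but finitely many of these tuples are empty, then $(\sum_iA_i,(\bar a_i)_i)\approx(\sum_iB_i,(\bar b_i)_i)$.
\item If $I\prec J$, then $I\times A\prec J\times A$. If $I\baf J$, then $I\times A\baf J\times A$.
\end{enumerate}
\end{lemma}
\begin{proof}
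In the game for (1), the second player answers a move in the $i$th summand by a winning strategy for that summand. In the game for (2), she follows a winning strategy on the indices and copies the coordinate in $A$.
\end{proof}

\subsection{$\aleph_0$-categorical Orders}

We need just one fact about $\aleph_0$-categorical CLOs. The way Ramsey's theorem is used in its proof is familiar from L\"auchli and Leonard \cite{LL}.

\begin{lemma}\label{Ramsey}
Let $F$ be a finite set of complete theories, and let $\mathcal K_F$ be the class of CLOs $X$ such that $\Th([a,b])\in F$ for all $a\leq b$ in $X$. Then $\mathcal K_F$ has finitely many members up to elementary equivalence, and all of them are $\aleph_0$-categorical.
\end{lemma}
\begin{proof}
The class $\mathcal K_F$ is closed under convex subsets and elementary substructures. So for the first claim it is enough to consider a countable nonempty $X\in\mathcal K_F$. Write $X=X_{<a}+\{a\}+X_{>a}$. If $X$ has a last point $b$, then $X_{>a}=(a,b]$. If not, choose a cofinal sequence $a<b_0<b_1<\cdots$. The theory of $(x,y]$ is determined by that of $[x,y]$, so it has finitely many possible values. By Ramsey's theorem we may pass to a subsequence on which $\Th((b_i,b_j])$ is the same for all $i<j$. Lemma~\ref{Sums} then gives
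\[X_{>a}\equiv(a,b_0]+\omega\times(b_0,b_1].\]
In both cases $\Th(X_{>a})$ lies in a finite set which depends only on $F$. The same holds for $X_{<a}$ and $\{a\}$, and therefore for $X$.

Now let $X\in\mathcal K_F$ be arbitrary. An increasing $k$-tuple divides $X$ into $k$ points and $k+1$ convex sets. These all belong to $\mathcal K_F$, and by Lemma~\ref{Sums} their theories determine the type of the tuple. So $X$ realizes finitely many $k$-types for each $k$.
\end{proof}

\subsection{Measures of Complexity}

For equivalence relations $E$ and $E'$ on standard Borel spaces, $E\leq_BE'$ means that some Borel map $f$ satisfies $xEy\Leftrightarrow f(x)E'f(y)$, and $E\sim_BE'$ means that this holds in both directions \cite{FS}. The relation $\cong_1$ is equality on $\R$. The relation $\cong_2$ holds between two sequences in $\R^\omega$ when they have the same range. Every uncountable standard Borel space is Borel isomorphic to $\R$ \cite{Kechris}, and so may replace $\R$ in these definitions.

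For an infinite cardinal $\lambda$, let $\Mod_\lambda(T)$ be the set of models of $T$ with universe $\lambda$. We write $\cong_T$ for isomorphism on $\Mod_\omega(T)$, and $\Ibaf(T)$ for the number of models of $T$, of all sizes, up to $\baf$.

The following notions are due to Laskowski and Shelah \cite{LS}. The \emph{$\lambda$-Borel} sets are generated, under complements and unions of size at most $\lambda$, by the sets defined by an atomic statement with parameters from $\lambda$. A map is $\lambda$-Borel if preimages of $\lambda$-Borel sets are $\lambda$-Borel. The theory $T$ is \emph{$\lambda$-Borel complete} if for every $L_{\lambda^+\omega}$-sentence $\Psi$, in any language of size at most $\lambda$, there is a $\lambda$-Borel map $f:\Mod_\lambda(\Psi)\to\Mod_\lambda(T)$ with $M\baf N\Leftrightarrow f(M)\baf f(N)$. For $\lambda=\aleph_0$ this is ordinary Borel completeness.

The next theorem is due to Friedman and Stanley \cite{FS} for $\lambda=\aleph_0$ and to Rast \cite{Rast} in general. We use a version of the Friedman--Stanley tree of tuples which can be checked directly.

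\begin{theorem}\label{Orders}
The theory of linear orders is $\lambda$-Borel complete for every infinite $\lambda$.
\end{theorem}
\begin{proof}
Fix a language of size at most $\lambda$, which we may take to be relational, and let $\Theta$ be its set of atomic formulas in variables $x_1,x_2,\ldots$. Fix a linear order $Q$ of size $\lambda$ whose points have \emph{values} in $\lambda\times\Theta$, with every value occurring between any two points, and also above and below any point. (Start with one point, and $\omega$ times over insert a block containing all values on each side of each existing point.)

Order the tree $R=Q^{<\omega}$ lexicographically, placing each sequence before its proper extensions. This order is dense. A node $s$ of length $k$ determines a tuple $\bar a_s\in\lambda^k$, read from the values of its entries, and a formula $\theta_s\in\Theta$, read from the value of its last entry; for the root, fix $\theta_s$ arbitrarily. Given a structure $M$ on $\lambda$, label $s$ by $(k,\theta_s,\varepsilon)$, where $\varepsilon=1$ if $\theta_s$ involves only $x_1,\ldots,x_k$ and $M\models\theta_s(\bar a_s)$, and $\varepsilon=0$ otherwise. Let $R_M$ be the linear order $R$ with a unary predicate for each label. We claim that
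\[M\baf N\iff R_M\baf R_N.\]

Suppose $M\baf N$. Consider the order-preserving tree isomorphisms $g$ between finite subtrees of $R$ such that $\theta_s=\theta_{g(s)}$ and $(M,\bar a_s)\baf(N,\bar a_{g(s)})$ for all $s$ in the domain. They preserve labels, and the map fixing the root is one of them. To add to the domain a child of $s$ whose last entry has value $(a,\theta)$, choose $b$ with $(M,\bar a_sa)\baf(N,\bar a_{g(s)}b)$. Then choose a child of $g(s)$ whose last entry has value $(b,\theta)$, in the correct position among the children already used. By repetition and symmetry, these maps form a back-and-forth system.

Conversely, suppose $R_M\baf R_N$. The parent of a node of length $k+1$ is the greatest node of length $k$ below it, so the child relation is $L_{\infty\omega}$-definable. Hence if $(R_M,s)\baf(R_N,t)$, as holds for the roots, then each child of $s$ is equivalent in the same sense to a child of $t$, and vice versa. The labels of the children record the atomic types of $\bar a_s$ and $\bar a_t$, and the children provide all one-point extensions of these tuples. So the maps $\bar a_s\mapsto\bar a_t$ form a back-and-forth system, and the claim follows.

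To remove the labels, assign to them distinct ordinals in $[\lambda,\lambda^+)$, each presented as a fixed ordering of the set $\lambda$. Obtain the linear order $I_M$ from $R_M$ by replacing each node with the ordinal of its label. If $R_M\baf R_N$, then $I_M\baf I_N$, by the strategy of Lemma~\ref{Sums}(2). As $R$ is dense, points $x\leq y$ of $I_M$ lie in the same summand exactly when $[x,y]$ is isomorphic to an ordinal below $\lambda^+$. Every ordinal is characterized up to isomorphism by an $L_{\infty\omega}$-sentence, so $R_M$ is uniformly interpreted in $I_M$, which gives the converse. Finally, $I_M$ has the fixed universe $R\times\lambda$, which we identify with $\lambda$. Each atomic statement about $I_M$ depends on at most one atomic statement about $M$, so $M\mapsto I_M$ is $\lambda$-Borel.
\end{proof}

\section{Self-Additive Orders}\label{SelfAdditive}

Rubin \cite{Rubin} gave several equivalent definitions of the following notion. We use only this one.

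\begin{definition}
A theory $U$ of a nonempty CLO is \emph{self-additive} if, in every sum of models of $U$, each summand is an elementary substructure.
\end{definition}

In particular, every nonempty sum of models of $U$ is then a model of $U$.

\begin{lemma}\label{Periodic}
If $P$ is a nonempty CLO, then $\Th(\Z\times P)$ is self-additive.
\end{lemma}
\begin{proof}
Let $O=\Z\times P$, and let $I$ be a linear order. Discrete orders without endpoints eliminate quantifiers once the successor function is named, so each summand of $I\times\Z$ is elementary. By Lemma~\ref{Sums}(2), so is each summand of $I\times O$. Now let $A_j\equiv O$ for $j\in I$. Given $\bar a$ from $A_i$ and $n<\omega$, choose $\bar o$ with $(A_i,\bar a)\equiv_n(O,\bar o)$. Placing $\bar o$ in the $i$th summand, we get
\[\Big(\sum\nolimits_jA_j,\bar a\Big)\equiv_n(I\times O,\bar o)\equiv(O,\bar o)\equiv_n(A_i,\bar a).\qedhere\]
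\end{proof}

We come to the main step.

\begin{theorem}\label{Coding}
Let $U$ be self-additive and not $\aleph_0$-categorical. There is a countable $W\models U$ such that, for all nonempty linear orders $I$ and $J$,
\[I\baf J\iff I\times W\baf J\times W.\]
\end{theorem}
\begin{proof}
Choose a nonisolated complete type $p$ of $U$, in any number of variables, and a countable $A\models U$ omitting it. Fix a point $a$ in the first summand of $A+A$ and a point $a'$ in the second, and let $q(x,y)$ be the type of $(a,a')$ in $A+A$. In any model of $U$, define
\[x\ll y\iff\text{there are realizations $\bar u$ and $\bar v$ of $p$ with $x<\bar u<\bar v<y$.}\]

We first find a countable $B\models U$ in which
\begin{enumerate}
\item[(i)] for every $x$ there is a $y$ with $x\ll y$, and
\item[(ii)] $x\ll y$ whenever $(x,y)$ realizes $q$.
\end{enumerate}
Let $C\models U$ be $\aleph_0$-saturated, so that $C$ realizes $p$. For $x\in C$, the tuples $\bar u$, $\bar v$ and the point $y$ required by (i) exist in the elementary extension $C+C+C+C$ of the first summand. By saturation they exist in $C$. Next, $(A,a)\equiv(A+C+C,a)$ by self-additivity, so by Lemma~\ref{Sums} the pair $(a,a')$ still realizes $q$ in $A+C+C+A$. There $a\ll a'$. Since $q$ is complete, saturation gives (ii) in $C$. Now (i) and (ii) are first-order statements about $C$ expanded by predicates for the realizations of $p$ and $q$. A countable elementary substructure of this expansion gives $B$.

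Put
\[W=(A+A)+B.\]
The forward implication of the theorem is Lemma~\ref{Sums}(2). For the converse, we interpret $I$ uniformly in $I\times W$. Call the $i$th copy of $A+A$ in $I\times W$ the $i$th \emph{block}. By self-additivity, the blocks and the copies of $A$ and $B$ are all elementary substructures of $I\times W$. Working in $I\times W$, let
\[D=\{x:\text{for some $y$, the pair $(x,y)$ realizes $q$ and $x\ll y$ fails}\}.\]
We make three observations.
\begin{enumerate}
\item \emph{If $x$ is in block $i$ and $y$ is in block $j$, then $x\ll y$ if and only if $i<j$.} If $i<j$, a copy of $B$ lies between $x$ and $y$, and (i) applies. If $i>j$, then $x>y$. If $i=j$ and $x<\bar u<\bar v<y$, then either $\bar u$ lies wholly in the first copy of $A$ in the block, or $\bar v$ lies wholly in the second. That tuple does not realize $p$.
\item \emph{$D$ meets every block.} The block's copy of $(a,a')$ realizes $q$, and $a\ll a'$ fails by (1).
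\item \emph{$D$ meets no copy of $B$.} Let $x$ lie in a copy of $B$, and let $(x,y)$ realize $q$, so that $x<y$. If $y$ is in the same copy, then $x\ll y$ by (ii). Otherwise $y$ is above the whole copy, and $x\ll y$ by (i).
\end{enumerate}
So $I$ is isomorphic to the quotient of $(D,\ll)$ by $\ll$-incomparability. Both $D$ and $\ll$ are defined by $L_{\omega_1\omega}$-formulas which do not depend on $I$, as required.
\end{proof}

For instance, if $U=\Th(\Z,<)$, we can take $p$ to be the type of an increasing pair at infinite distance, $A=\Z$, and $B=\Q\times\Z$. Then $W=(2+\Q)\times\Z$.

\section{The General Case}\label{General}

Fix a CLO $T$. A formula $\phi(x)$ without parameters is \emph{convex} if it defines a convex set in the models of $T$. A \emph{convex type} is a maximal set of convex formulas consistent with $T$, and $\IT(T)$ is the set of convex types.

A point which fails a consistent convex formula lies above all its solutions or below all of them, and both conditions are convex. So the convex formulas true of a point form a convex type, and distinct convex types contain contradictory formulas. Hence $\IT(T)$ is linearly ordered, and each model of $T$ decomposes into possibly empty \emph{pieces}:
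\[A=\sum_{\Phi\in\IT(T)}\Phi(A).\]
In the product topology on sets of formulas, $\IT(T)$ is a continuous image of the space of $1$-types, so it is compact and metrizable.

Convex types are closed under conjunction. Call $\Phi$ \emph{isolated} if one of its members implies all the others; only countably many convex types are isolated. If a consistent formula implies $\Phi$, then so does the formula defining its convex hull, and $\Phi$ is isolated. Thus the omitting types theorem applies to the nonisolated convex types.

Fix an $\aleph_1$-saturated $\Sat\models T$ in which any two points of the same type are conjugate under an automorphism.

\begin{definition}[Rast]
Let $T_\Phi=\Th(\Phi(\Sat))$. The theory $T$ is \emph{locally simple} if every $T_\Phi$ is $\aleph_0$-categorical, and \emph{locally nonsimple} otherwise.
\end{definition}

Any other $\aleph_0$-saturated model is back-and-forth equivalent to $\Sat$, so it yields the same theories $T_\Phi$. In particular the definition agrees with that of \cite{Rast}.

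\begin{convention}\label{Naming}
Through the proof of Theorem~\ref{Main}, we assume that every convex formula is equivalent in $T$ to a color.
\end{convention}

This is arranged by a definitional expansion, which affects neither $\IT(T)$ nor any of our measures of complexity. The new colors are constant on each piece, so local simplicity is also unaffected. The benefit is that the convex type of a point can be read from its colors. In particular, the theory of a nonempty piece $\Phi(A)$ determines $\Phi$.

That the pieces of a saturated model are points or self-additive is known from \cite{Rubin,Rast}. We obtain it from Lemma~\ref{Periodic} by taking the convex hull of an orbit.

\begin{lemma}\label{Pieces}
If $\Phi(\Sat)$ has more than one point, then $T_\Phi=\Th(\Z\times P)$ for some $P$. Hence $T_\Phi$ is self-additive.
\end{lemma}
\begin{proof}
Let $C=\Phi(\Sat)$, let $C_0\prec C$ be countable, and let $r$ be a complete $1$-type of $T$ extending $\Phi$. For each $\psi\in r$, the convex formulas $\exists y\,(y\leq x\wedge\psi(y))$ and $\exists y\,(y\geq x\wedge\psi(y))$ belong to $r$, and so to $\Phi$. By saturation, there are realizations $a$ and $b$ of $r$ with $a\leq C_0\leq b$. They lie in $C$, and $a<b$. Let $\sigma$ be an automorphism of $\Sat$ with $\sigma(a)=b$; it restricts to an automorphism of $C$. Put
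\[O=\bigcup_{k\in\Z}\big[\sigma^k(a),\sigma^{k+1}(a)\big)\cong\Z\times[a,b).\]
This convex subset of $C$ contains every $\sigma^k(C_0)$, and each $\sigma^k(C_0)$ is elementary in $C$.

We show $O\prec C$ by the Tarski--Vaught test. Suppose $C\models\chi(\bar o,d)$, with $\bar o$ from $O$ and $d\notin O$. By symmetry, assume $d>O$. Choose $k$ with $\bar o<\sigma^k(a)$, a point $c\in\sigma^k(C_0)$, and $n$ such that $\equiv_n$ preserves $\chi$. The condition
\[y>c\quad\text{and}\quad(C_{>c},y)\equiv_n(C_{>c},d)\]
is expressed by a formula whose only parameter is $c$. It holds of $d$, so it holds of some $d'\in\sigma^k(C_0)$. Lemma~\ref{Sums}, applied to $C=C_{\leq c}+C_{>c}$, gives $C\models\chi(\bar o,d')$.
\end{proof}

\begin{theorem}\label{Nonsimple}
A locally nonsimple CLO $T$ is $\lambda$-Borel complete for every infinite $\lambda$.
\end{theorem}
\begin{proof}
Choose $\Phi$ with $T_\Phi$ not $\aleph_0$-categorical. By Lemma~\ref{Pieces}, Theorem~\ref{Coding} applies to $T_\Phi$ and gives a countable model $W$. A countable elementary substructure of $(\Sat,\Phi(\Sat))$ gives a model $M=X+\Phi(M)+Y$ of $T$ with $\Phi(M)\models T_\Phi$. For a linear order $I$ on $\lambda$, let
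\[M_I=X+(I\times W)+Y.\]
Since $I\times W\models T_\Phi$, we have $M_I\models T$ by Lemma~\ref{Sums}, and $\Phi(M_I)=I\times W$ by Convention~\ref{Naming}. Therefore
\[M_I\baf M_J\iff I\times W\baf J\times W\iff I\baf J.\]
The universe of $M_I$ is a fixed set of size $\lambda$, and each atomic statement about $M_I$ depends on at most one about $I$. So $I\mapsto M_I$ is $\lambda$-Borel, and Theorem~\ref{Orders} finishes the proof.
\end{proof}

The locally simple case takes two lemmas. The first provides invariants, and the second provides models.

\begin{lemma}\label{Invariants}
Let $T$ be locally simple.
\begin{enumerate}
\item For each $\Phi$, the theory $\Th(\Phi(A))$ takes finitely many values as $A$ ranges over the models of $T$. It takes only one if $\Phi$ is isolated.
\item For $A,B\models T$, we have $A\baf B$ if and only if $\Phi(A)\equiv\Phi(B)$ for all $\Phi\in\IT(T)$.
\end{enumerate}
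\end{lemma}
\begin{proof}
The structure $\Phi(\Sat)$ realizes finitely many $2$-types, so the theories of its closed intervals form a finite set $F$. If $a\leq b$ lie in $\Phi(A)$, then their type in $A$ is realized in $\Sat$, necessarily inside $\Phi(\Sat)$, so $\Th([a,b])\in F$. Thus $\Phi(A)\in\mathcal K_F$. By Lemma~\ref{Ramsey}, $\Phi(A)$ has one of finitely many theories, all $\aleph_0$-categorical. If $\Phi$ is isolated, then one formula defines $\Phi(A)$, and $T$ decides its theory. This proves (1).

In (2), the forward implication holds because $\Phi(A)$ is uniformly interpreted in $A$. Conversely, $\Phi(A)\equiv\Phi(B)$ implies $\Phi(A)\baf\Phi(B)$ by $\aleph_0$-categoricity, and Lemma~\ref{Sums} lets us sum over $\Phi$.
\end{proof}

\begin{lemma}\label{Insertion}
Let $A\models T$, and let $K$ be a set of convex types omitted in $A$. For each $\Phi\in K$, let $B_\Phi\models T$. Form $A_K$ from $A=\sum_\Phi\Phi(A)$ by replacing the empty summand at each $\Phi\in K$ with $\Phi(B_\Phi)$. Then $A\prec A_K$, and the pieces of $A_K$ are these summands.
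\end{lemma}
\begin{proof}
The second assertion follows from the first by Convention~\ref{Naming}. It is enough to treat $K=\{\Phi\}$: finite $K$ then follows by induction, and arbitrary $K$ by taking a directed union of elementary extensions.

Let $B=B_\Phi$, and fix a tuple $\bar a$ from $A$. Choose formulas $\phi_0,\phi_1,\ldots$ in $\Phi$ which together imply $\Phi$, such that $\phi_{k+1}$ implies $\phi_k$ and no entry of $\bar a$ satisfies $\phi_0$. For $M\models T$, let $M_k^-$ and $M_k^+$ be the parts of $\phi_k(M)$ below and above $\phi_{k+1}(M)$. Then
\[\phi_0(M)=(M_0^-+M_1^-+\cdots)+\Phi(M)+(\cdots+M_1^++M_0^+).\]
The sets $M_k^\pm$ are definable, so their theories do not depend on $M$. By Lemma~\ref{Sums}, inserting $\Phi(B)$ into $\phi_0(A)$ produces a structure elementarily equivalent to $\phi_0(B)$, and hence to $\phi_0(A)$. The rest of $A$, which contains $\bar a$, is unchanged. So $(A_K,\bar a)\equiv(A,\bar a)$, again by Lemma~\ref{Sums}.
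\end{proof}

Let $N(T)$ be the set of nonisolated convex types. Its size decides the remaining cases. We regard complete theories, including that of the empty structure, as points of the Cantor space of sets of sentences. The map $M\mapsto\Th(\Phi(M))$ is Borel on $\Mod_\omega(T)$, because the relativization of a sentence to $\Phi$ is an $L_{\omega_1\omega}$-sentence.

\begin{proposition}\label{Finite}
Let $T$ be locally simple, with $N(T)$ finite. If $N(T)$ is empty, then $T$ is $\aleph_0$-categorical and $\Ibaf(T)=1$. Otherwise ${\cong_T}\sim_B(n,=)$ and $\Ibaf(T)=n$ for some $n$ with $3\leq n<\omega$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Invariants}, $n=\Ibaf(T)$ is finite, and $n=1$ if $N(T)$ is empty. Since $\IT(T)$ is countable, each $A\models T$ has a countable elementary substructure $A_0$ with $\Phi(A_0)\prec\Phi(A)$ for all $\Phi$, and then $A_0\baf A$. So $n$ is also the number of countable models. A nonisolated convex type can be either omitted or realized, so if there is one, then $n\geq2$, and $n\geq3$ by Vaught's theorem. The isomorphism classes are Borel by Lemma~\ref{Invariants}(2), so ${\cong_T}\sim_B(n,=)$.
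\end{proof}

\begin{proposition}\label{Countable}
Let $T$ be locally simple, with $N(T)$ countably infinite. Then ${\cong_T}\sim_B{\cong_1}$ and $\Ibaf(T)=\beth_1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Invariants}, the countable sequence $(\Th(\Phi(M)):\Phi\in\IT(T))$ is a complete invariant for $\baf$. So ${\cong_T}\leq_B{\cong_1}$ and $\Ibaf(T)\leq\beth_1$.

Choose a countable model $A$ omitting every member of $N(T)$, and for each $\Phi\in N(T)$ a countable model $B_\Phi$ realizing it. For $K\subseteq N(T)$, the model $A_K$ of Lemma~\ref{Insertion} realizes exactly those members of $N(T)$ which lie in $K$. It is an infinite substructure of the fixed countable structure $A_{N(T)}$, and listing its elements in a fixed order makes $K\mapsto A_K$ a Borel map into $\Mod_\omega(T)$. So ${\cong_1}\leq_B{\cong_T}$ and $\Ibaf(T)\geq\beth_1$.
\end{proof}

\begin{proposition}\label{Uncountable}
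Let $T$ be locally simple, with $N(T)$ uncountable. Then ${\cong_T}\sim_B{\cong_2}$ and $\Ibaf(T)=\beth_2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Invariants} and Convention~\ref{Naming}, the set of theories of the nonempty pieces is a complete invariant for $\baf$. So $\Ibaf(T)\leq\beth_2$. For $M\in\Mod_\omega(T)$, this set is the range of the sequence whose $k$th term is the theory of the piece containing $k$. The sequence is a Borel function of $M$, since lying in the same piece is $L_{\omega_1\omega}$-definable. So ${\cong_T}\leq_B{\cong_2}$.

Fix a countable $A\models T$. The convex types it omits form a co-countable subset $X$ of $\IT(T)$, so $X$ is an uncountable standard Borel space. There is a Borel map $\Phi\mapsto B_\Phi\in\Mod_\omega(T)$ such that $B_\Phi$ realizes $\Phi$. Indeed, run the Henkin construction for $T\cup\Phi(c)$ with a fixed list of sentences and witnesses. Each step asks whether a finite set of sentences is consistent with $T\cup\Phi(c)$, and this is a closed condition on $\Phi$.

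For $K\subseteq X$, the model $A_K$ of Lemma~\ref{Insertion} realizes exactly those members of $X$ which lie in $K$. So $\Ibaf(T)\geq\beth_2$. Moreover, for $f,g\in X^\omega$, we have $A_{\im(f)}\cong A_{\im(g)}$ if and only if $\im(f)=\im(g)$. Writing $f=(\Phi_k)_{k<\omega}$, present $A_{\im(f)}$ on the set
\[A\sqcup\{(k,b)\in\omega\times\omega:b\in\Phi_k(B_{\Phi_k})\text{ and }\Phi_k\neq\Phi_j\text{ for all }j<k\}.\]
This infinite subset of a fixed countable set depends on $f$ in a Borel way, as do its order and its colors. Listing its elements in a fixed order gives ${\cong_2}\leq_B{\cong_T}$.
\end{proof}

Together these results give the classification.

\begin{theorem}[Rast]\label{Main}
Let $T$ be a CLO. If $T$ is locally nonsimple, then
\begin{enumerate}
\item $T$ is $\lambda$-Borel complete for every infinite $\lambda$.
\end{enumerate}
If $T$ is locally simple, then exactly one of the following holds, according as $N(T)$ is empty, finite and nonempty, countably infinite, or uncountable:
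\begin{enumerate}
\setcounter{enumi}{1}
\item $T$ is $\aleph_0$-categorical;
\item ${\cong_T}\sim_B(n,=)$ and $\Ibaf(T)=n$, for some $n$ with $3\leq n<\omega$;
\item ${\cong_T}\sim_B{\cong_1}$ and $\Ibaf(T)=\beth_1$;
\item ${\cong_T}\sim_B{\cong_2}$ and $\Ibaf(T)=\beth_2$.
\end{enumerate}
Each case occurs, and case (3) occurs for every $n$ with $3\leq n<\omega$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{Nonsimple} and Propositions~\ref{Finite}--\ref{Uncountable}. Cases (2)--(5) exclude one another because the values of $\Ibaf(T)$ differ.

The examples are essentially those of \cite{Rast}, and the ones for case (3) go back to Ehrenfeucht. The theory of $(\Z,<)$ has a single $1$-type and is not $\aleph_0$-categorical, so it falls under case (1). For the other cases, partition $\Q$ into $m\geq1$ dense colors, and name each point of a set $E\subseteq\Q$ by a further color of its own. With the names read as constants, the theory eliminates quantifiers. Its convex types are therefore the points of $E$ and the cuts of $E$, including the two extreme cuts. Each piece of a saturated model is a point or a dense order without endpoints split into $m$ dense colors, so the theory is locally simple.

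With $m=1$, taking $E$ empty gives case (2), taking $E$ of order type $\omega^2$ gives case (4), and taking $E=\Q$ gives case (5). Finally let $m=n-2$ and $E=\mathbb N$. The only nonisolated convex type is the cut above $E$. Its piece is empty, or is nonempty with no least point, or has a least point of one of the $n-2$ colors. Each alternative occurs and determines the theory of the piece, so there are exactly $n$ countable models.
\end{proof}

The same tools give the sharper dichotomy for finite languages. It is due to Rast \cite{Rast}, who credits Schirmann with the case of countable models of uncolored orders.

\begin{corollary}
A CLO $T$ with finitely many colors is either $\aleph_0$-categorical or $\lambda$-Borel complete for every infinite $\lambda$.
\end{corollary}
\begin{proof}
We work in the original finite language, without Convention~\ref{Naming}. By Theorem~\ref{Main}, it is enough to assume that $T$ is locally simple and to show that each $\Phi\in\IT(T)$ is isolated.

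The intervals $(a,b)$ with $a<b$ in $\Phi(\Sat)$ have finitely many theories. Choose $m$, no smaller than the number of colors, such that $\equiv_m$ distinguishes these theories. By compactness there is a $\phi\in\Phi$ such that every interval $(a,b)$ with $a<b$ in $\phi(\Sat)$ is $\equiv_{m+1}$-equivalent to one with endpoints in $\Phi(\Sat)$. So among the open intervals with endpoints in $\phi(\Sat)$, the relation $\equiv_m$ implies $\equiv_{m+1}$.

Among these intervals, $\equiv_m$ in fact implies $\equiv_n$ for all $n\geq m$. Assume this for $n$, and let $V\equiv_mV'$. Then $V\equiv_{m+1}V'$, so for each $v\in V$ there is a $v'\in V'$ with $(V,v)\equiv_m(V',v')$, and vice versa. The points $v$ and $v'$ have the same colors. The intervals to their left are $\equiv_m$-equivalent, hence $\equiv_n$-equivalent, and likewise on the right. Lemma~\ref{Sums} gives $(V,v)\equiv_n(V',v')$, so $V\equiv_{n+1}V'$.

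Thus these intervals have finitely many theories. So do the closed intervals of $\phi(\Sat)$, as there are finitely many colors. By Lemma~\ref{Ramsey}, $\phi(\Sat)$ is $\aleph_0$-categorical. By Lemma~\ref{Sums}, the type of a point in $\phi(\Sat)$ determines its type in $\Sat$. Hence only finitely many convex types contain $\phi$, and $\Phi$ is isolated.
\end{proof}

\end{document}
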